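\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Ric{\operatorname{Ric}}
\def\Vol{\operatorname{Vol}}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\def\fB{\mathfrak{B}}
\def\C{\mathcal{C}}
\def\bX{\mathbf{X}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\def\la{\lambda}
\def\La{\Lambda}
\def\ve{\varepsilon}

\begin{document}

\title[Intrinsic hyperboloids and Gromov precompactness]{Intrinsic hyperboloids and Gromov precompactness under timelike Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

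\begin{abstract}
Gromov \cite{Gr} proved that Riemannian manifolds with bounded dimension and diameter, and with Ricci curvature bounded below, form a precompact family. We prove the Lorentzian counterpart, in the measured Gromov--Hausdorff sense, for causally convex regions of globally hyperbolic spacetimes. Only the dimension, a bound on the timelike diameter and a lower bound on the timelike Ricci curvature are fixed. The limits are compact measured Lorentzian pre-length spaces with a measure contraction property.

The proof uses the level sets of proper time, called intrinsic hyperboloids by Wang \cite{W}, based at every event and in both time directions. Comparing the two scaling flows which they generate gives a uniform modulus of continuity, in the mean, for all causally monotone functions. It follows that every such region is approximated by finite causal sets at a uniform polynomial rate. We also show that the same hypotheses give no bound on the number of small causal diamonds needed to cover a region.
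\end{abstract}
\maketitle

\section{\bf Introduction}

We study families of spacetimes whose curvature is controlled only by a lower bound on the Ricci tensor in timelike directions. Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension $N=n+1\ge 2$, with time separation function $\tau$.\footnote{The signature is $(-,+,\dots,+)$. We write $x\ll y$ for $y\in I^+(x)$, and $m^k$ for the $k$-fold product of a measure $m$.} By a \emph{region} we mean a causally convex Borel set $X\subset M$ with $0<\Vol(X)<\infty$. Examples are causal diamonds and slabs between two compact Cauchy hypersurfaces. We give $X$ its normalized volume measure $m$ and assume, with constants $K\ge0$ and $D>0$, that
\begin{equation}\label{hyp}
\Ric(v,v)\ge -nK^2\ \text{ for unit timelike $v$ over $X$},\qquad \tau\le D\ \text{ on }X\times X .
\end{equation}
For $K=0$ the first inequality is the strong energy condition. For the Einstein Klein--Gordon system in \cite{W} one has $\Ric(v,v)=(v\phi)^2-\frac12\phi^2$, so it holds whenever $\phi$ is bounded.

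We prove that, for fixed $N,K,D$, these regions form a precompact family. Every sequence $(X_j,m_j,\tau_j)$ has a subsequence for which there are a compact measured Lorentzian pre-length space $(X,m,\tau)$ and couplings $\pi_j$ of $m_j$ and $m$ such that
\begin{equation}\label{conv}
\iint|\tau_j(x',y')-\tau(x,y)|\,d\pi_j(x',x)\,d\pi_j(y',y)\longrightarrow 0 .
\end{equation}
The indicator functions of the chronological relations converge in the same sense. We assume no lower volume bound, no foliation and no further curvature bound. The precise statement is Theorem \ref{main}.

Let us first recall what is known. In Gromov's argument, volume comparison bounds the number of disjoint balls of radius $\ve$. The triangle inequality then converts a maximal packing into a covering. The theorem is the starting point of the theory of Ricci limit spaces \cite{CC}, and it extends to synthetic curvature bounds \cite{St}.

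In Lorentzian signature, Gromov--Hausdorff distances were introduced by Noldus \cite{No} and developed in \cite{Mu,MiS,SS,MoS}. Minguzzi and Suhr \cite{MiS} proved precompactness for families which are assumed to be uniformly totally bounded. Mondino and S\"amann \cite{MoS} proved it for families which are covered by a controlled number of small causal diamonds. They verified this hypothesis under additional geometric assumptions, such as doubling of Cauchy hypersurfaces together with control of the causal structure. Braun and S\"amann \cite{BS} introduced measured notions of convergence. For the spaces which they consider, \eqref{conv} implies their distortion convergence and their intrinsic convergence. Synthetic timelike Ricci bounds were introduced by Cavalletti and Mondino \cite{CM}, building in part on \cite{Mc}. Whether such a bound yields precompactness is a basic question of this theory; see \cite{CMr,MoS,BS}. To our knowledge it had not been answered for any of these topologies.

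We use Minkowski space to motivate the proof. Take a random pair $x\ll y$ in a diamond, and set
\[
z=(1-\la)x+\la y,\qquad 0<\la\ll1 .
\]
For fixed $x$, the map $y\mapsto z$ has Jacobian $\la^N$. So $z$ is spread over a set whose volume is of order $\la^N$. For fixed $y$, the map $x\mapsto z$ has Jacobian $(1-\la)^N$. So the law of $(z,y)$ differs from that of $(x,y)$ by $O(\la)$. If a bounded function $h$ increases towards the future, the mean of $h(z)-h(x)$ is therefore $O(\la)$. This difference has a sign, and hence it is also $O(\la)$ in $L^1$. Thus the points $z$ play the role of a ball of radius $\la$ about $x$, for all such $h$ at once.

There are two ways to carry this over to a curved spacetime. One is to use the dilations of a chart, which needs control of the metric components. Condition \eqref{hyp} gives no such control. The other is to use the level sets of the proper time $\rho$ from a vertex. Wang \cite{W}, whose terminology and notation we follow, also uses them, in place of the Minkowskian hyperboloids of Klainerman \cite{Kl}. The dilations are then replaced by the flow of the intrinsic scaling field $S=\rho\fB$, where $\fB$ is the unit normal of the level sets. We take this second route. In \cite{W} there is one vertex, and the whole second fundamental form is estimated by transport equations. Here every event serves as a vertex, and we need only the equation for the trace.

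Two basic issues have to be addressed.
\begin{enumerate}
\item A volume estimate does not by itself produce a covering. Points close to a light cone have small time separation from its vertex, however far away they are, and the triangle inequality points the wrong way.
\item A limit in the sense of \eqref{conv} is only a function of two variables defined almost everywhere. It has to be turned into a space.
\end{enumerate}
For the first issue we use that, if $x\ll z$, then $\tau(z,\cdot)\le\tau(x,\cdot)$. The $L^1$ distance between these two functions is therefore the increment of a single monotone function, a variant of Geroch's volume time \cite{Ge}. The argument above applies to that function. For the second issue we show that, for almost every pair, the time separation is recovered from a set of intermediate points of positive measure.

Several ingredients are known. The volume estimate from one vertex is the Lorentzian Bishop--Gromov inequality \cite{ES,TG,CM}. Its form with two marginals follows Sturm's measure contraction property \cite{St}, and is close to the segment inequality of \cite{CC}. The distortion distance and its completion are adapted from \cite{St2}. Kernels as limits of partial orders appear in \cite{Ja}. Representing points by rows of a kernel follows \cite{LS}, and gives an $L^1$ version of the metrics in \cite{No,Mu,MiS}. The new step is Theorem \ref{est}, together with its use for compactness.

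The result has limits which we state here. The limiting time separation is shown to be lower semicontinuous, but not continuous. We do not obtain uniform convergence outside a set of small measure, which is the box convergence of \cite{BS}. The curvature condition which we pass to the limit is measure contraction, and not the full curvature-dimension condition of \cite{CM}.

The paper is organized as follows. Section \ref{flow} constructs the scaling flow. Section \ref{scheme} states the main theorem and outlines its proof. Section \ref{comp} contains the main estimates, and Section \ref{limit} treats the limit spaces. Section \ref{sample} gives an application to random causal sets. Section \ref{cover} shows that the covering hypothesis of \cite{MoS} does not follow from \eqref{hyp}.

\section{\bf Construction of the scaling flow}\label{flow}

\subsection{Intrinsic hyperboloids}
Fix a vertex $o\in M$ and let $\rho=\tau(o,\cdot)$. For a future unit vector $V\in T_oM$, let $s(V)$ be the supremum of those $s$ for which the geodesic with initial velocity $V$ is defined and maximizing on $[0,s]$. Set
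\[
I^+_*(o)=\{\exp_o(sV):0<s<s(V)\}.
\]
We use the following standard facts on globally hyperbolic spacetimes; see \cite[Chapter 9]{BEE} and \cite{TG,Mc}.
\begin{enumerate}
\item The map $(s,V)\mapsto\exp_o(sV)$ is a diffeomorphism onto the open set $I_*^+(o)$. This set has full measure in $I^+(o)$, and $\rho=s$ on it.
\item We have $y\in I^+_*(x)$ if and only if $x$ is joined to $y$ by exactly one maximizing future timelike geodesic, and the two points are not conjugate along it. Such pairs form an open set $\mathcal U\subset M\times M$, on which the geodesic depends smoothly on its endpoints.
\end{enumerate}
In particular $\mathcal U$ is described equally well from the past of $y$.

The intrinsic hyperboloids with vertex $o$ are the level sets of $\rho$ in $I_*^+(o)$. Their future unit normal $\fB=-\nabla\rho$ is geodesic, and their second fundamental form is $k=g(\nabla_\cdot\fB,\cdot)$. The flow of $S=\rho\fB$ at time $\log\la$ is
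\[
\Psi^o_\la(\exp_o(sV))=\exp_o(\la sV),\qquad 0<\la\le1 .
\]
It is an injective smooth map of $I^+_*(o)$ into itself.

\subsection{The structure equation and the volume}
Let $X$ be a region satisfying \eqref{hyp}, and let $\kappa\ge nKD$. We set
\begin{equation}\label{c}
c(\la)=\la^{-N}e^{\kappa(1-\la)} .
\end{equation}

\begin{lemma}\label{vol}
For $o\in X$, $0<\la<1$ and every Borel set $A\subset X$,
\begin{equation}\label{contr}
m\{y\in X\cap I^+_*(o):\Psi^o_\la(y)\in A\}\le c(\la)\,m(A).
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in X\cap I^+_*(o)$. The geodesic from $o$ to $y$ lies in $X$ by causal convexity. Along it the Raychaudhuri equation gives
\[
\fB(\tr k)=-|k|^2-\Ric(\fB,\fB)\le-\frac1n(\tr k)^2+nK^2 ,
\]
and $\rho\tr k\to n$ as $\rho\to0$. By Riccati comparison, $\tr k\le nK\coth(K\rho)$, where the right side means $n/\rho$ if $K=0$. Since $\coth s\le 1+1/s$, we obtain
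\[
\dv S=1+\rho\tr k\le N+nK\rho .
\]
The Jacobian $J_\la$ of $\Psi^o_\la$ with respect to the volume form therefore satisfies
\[
\log J_\la(y)=-\int_\la^1(\dv S)(\Psi^o_s(y))\frac{ds}{s}\ge N\log\la-nK\rho(y)(1-\la).
\]
Thus $J_\la\ge 1/c(\la)$, and \eqref{contr} follows by a change of variables.
\end{proof}

We now use both ends of a geodesic as vertices. Let $R=\{(x,y)\in X^2:x\ll y\}$. For $(x,y)\in R\cap\mathcal U$ put $z_\la(x,y)=\Psi^x_\la(y)\in X$.

\begin{proposition}\label{two}
Let $\La$ be the image of $m^2|_R$ under $(x,y)\mapsto(x,z_\la(x,y),y)$. Its $(x,z)$-marginal is at most $c(\la)m^2$, and its $(z,y)$-marginal is at most $c(1-\la)m^2$.
\end{proposition}

\begin{proof}
By Fubini's theorem $R\setminus\mathcal U$ is null, so $\La$ is well defined. The first bound follows by integrating \eqref{contr} over the vertex $x$. The point $z_\la(x,y)$ is also the image of $x$ under the scaling flow of the past hyperboloids with vertex $y$, with parameter $1-\la$. The second bound thus follows from the time reverse of Lemma \ref{vol}.
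\end{proof}

\section{\bf Causal spaces and the compactness scheme}\label{scheme}

\subsection{Causal spaces}
The following class is large enough to contain the limits. Fix $D>0$.

\begin{definition}\label{causal}
A causal space is a triple $\bX=(X,m,\ell)$. Here $(X,m)$ is a standard Borel probability space and $\ell:X^2\to\{-\infty\}\cup[0,D]$ is a Borel function. With $R=\{\ell\ge0\}$, we require that
\begin{equation}\label{tri}
\ell(x,z)+\ell(z,y)\le\ell(x,y)\qquad\text{for $m^3$-a.e. }(x,z,y),
\end{equation}
and that the set of $(x,y)\in R$ with $(y,x)\in R$ is $m^2$-null.
\end{definition}

A region with $\tau\le D$ is a causal space, with $\ell=\tau$ on chronological pairs and $\ell=-\infty$ on all other pairs. In general we put
\[
\tau=\max(\ell,0),\qquad W=\one_R+\tau/D .
\]
The function $W$ takes values in $\{0\}\cup[1,2]$. It determines $\ell=L(W)$, where $L(0)=-\infty$ and $L(w)=D(w-1)$ for $w\in[1,2]$. The \emph{distortion distance} is
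\begin{equation}\label{dist}
\Delta(\bX,\bX')=\inf_\pi\iint|W(x,y)-W'(x',y')|\,d\pi(x,x')\,d\pi(y,y'),
\end{equation}
where $\pi$ runs over the couplings of $m$ and $m'$. The same formula makes sense for any bounded Borel kernels, and it satisfies the triangle inequality by the gluing of couplings. The integrand is
\[
|W-W'|=|\one_R-\one_{R'}|+|\tau-\tau'|/D .
\]
So convergence in $\Delta$ gives \eqref{conv}, as well as convergence of the relations $R$.

\begin{definition}\label{class}
A causal space belongs to $\C=\C(N,\kappa,D)$ if for every $\la\in(0,1)$ there is a measure $\La$ on the triples $(x,z,y)\in X^3$ such that
\begin{enumerate}
\item[(i)] its $(x,y)$-marginal is $m^2|_R$;
\item[(ii)] $\ell(x,z)=\la\ell(x,y)$ and $\ell(z,y)=(1-\la)\ell(x,y)$ hold $\La$-a.e.;
\item[(iii)] its $(x,z)$-marginal is at most $c(\la)m^2$, and its $(z,y)$-marginal is at most $c(1-\la)m^2$, with $c$ as in \eqref{c}.
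\end{enumerate}
\end{definition}

The class $\C$ is invariant under the time reversal $\ell(x,y)\mapsto\ell(y,x)$. From now on $C$ denotes positive constants depending only on $N$ and $\kappa$.

\subsection{Statement of the main theorem and sketch of the proof}

\begin{theorem}[Main theorem]\label{main}
Fix $N\ge2$, $\kappa\ge0$ and $D>0$.
\begin{enumerate}
\item Every region of an $N$-dimensional globally hyperbolic spacetime which satisfies \eqref{hyp} with $nKD\le\kappa$ belongs to $\C$.
\item For $\bX\in\C$ and $0<\ve\le1$, there is a Borel partition of $X$ into at most $C\ve^{-2N-2}$ cells, and a function $U:X^2\to[0,2]$ which is constant on each product of two cells, such that $\|W-U\|_{L^1(m^2)}\le\ve$.
\item Every sequence in $\C$ has a subsequence which converges in $\Delta$ to a member of $\C$.
\item Every member of $\C$ is at distance zero from a member $(\bar X,\bar m,\bar\ell)$ with the following properties. The space $\bar X$ is compact metric and $\bar m$ has full support. The function $\bar\ell$ is lower semicontinuous, equals $-\infty$ on the diagonal, and satisfies \eqref{tri} for all triples. The measure $\bar m$ is carried by a set of $\sigma$-finite $N$-dimensional Hausdorff measure.
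\end{enumerate}
\end{theorem}

\begin{remark}
In (4), declare $x\le y$ if $x=y$ or $\bar\ell(x,y)\ge0$, and $x\ll y$ if $\bar\ell(x,y)>0$. With $\tau=\max(\bar\ell,0)$, this is a Lorentzian pre-length space in the sense of \cite{KS}.
\end{remark}

\begin{remark}
The fraction $m^2(R)$ of related pairs is continuous in $\Delta$. The limit is therefore trivial exactly when this fraction tends to zero, as it does for ever wider slabs of fixed height. If each region contains an event whose past and future both have measure at least $v>0$, then $m^2(R)\ge v^2$ in the limit.
\end{remark}

\begin{remark}
For $K=0$ the constants depend only on $N$. Hence any sequence of causal diamonds of positive height in globally hyperbolic $N$-dimensional spacetimes with the strong energy condition has a convergent subsequence after rescaling to height one. This applies to diamonds which approach a singularity or escape to infinity, with no bound on the full curvature tensor.
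\end{remark}

The proof has four steps.

{\bf Step 1: Contraction.} Part (1) is Proposition \ref{two}. The spacetime metric is not used again in the proof.

{\bf Step 2: Comparison of the two flows.} The two bounds in (iii) control the increments of monotone functions. This is Theorem \ref{est}.

{\bf Step 3: Finite approximation.} These increments give lower bounds for the measure of balls in the $L^1$ distance between the functions $W(x,\cdot)$. Proposition \ref{step} then gives part (2), and shows that $\C$ is totally bounded.

{\bf Step 4: The limit.} Proposition \ref{complete} shows that $\C$ is complete, which gives part (3). Part (4) is proved in Section \ref{model}.

\section{\bf Comparison along the scaling flow}\label{comp}

Throughout this section $\bX\in\C$ and $0<\la\le\frac12$. Let $\La$ be as in Definition \ref{class}, and let $p=p_\la$ be the density of its $(x,z)$-marginal. Put
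\[
f(x)=m\{y:(x,y)\in R\},\qquad \omega(\la)=c(1-\la)-1 .
\]
By (i)--(iii), $p$ vanishes a.e.\ outside $R$, and
\begin{equation}\label{p}
0\le p\le c(\la)\le C\la^{-N},\qquad\int p(x,z)\,dm(z)=f(x),\qquad\omega(\la)\le C\la .
\end{equation}
We call a Borel function $h$ \emph{increasing} if $h(x)\le h(z)$ for $m^2$-a.e.\ $(x,z)\in R$. We also write
\[
d_+(x,z)=\|W(x,\cdot)-W(z,\cdot)\|_{L^1(m)} .
\]

\subsection{The main estimates}

\begin{theorem}[Main estimates]\label{est}
Let $h:X\to[0,\infty]$ be increasing, with $\int hf\,dm<\infty$.\footnote{We use the convention $0\cdot\infty=0$, and we set $p(x,z)/f(x)=0$ where $f(x)=0$.} Then
\begin{equation}\label{mono}
\iint|h(z)-h(x)|\,p(x,z)\,dm(z)\,dm(x)\le\omega(\la)\int hf\,dm .
\end{equation}
Moreover,
\begin{equation}\label{rows}
\iint d_+(x,z)\,\frac{p(x,z)}{f(x)}\,dm(z)\,dm(x)\le2\omega(\la).
\end{equation}
\end{theorem}

\begin{proof}
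By (i) and (ii), the $(z,y)$-marginal of $\La$ is concentrated on $R$. By (iii) it is thus at most $c(1-\la)m^2|_R$. Hence
\[
\int h(z)\,d\La\le c(1-\la)\int hf\,dm,\qquad\text{while}\qquad\int h(x)\,d\La=\int hf\,dm .
\]
The $(x,z)$-marginal is absolutely continuous and concentrated on $R$, so $h(z)\ge h(x)$ holds $\La$-a.e. Subtraction gives \eqref{mono}.

To prove \eqref{rows}, let $F(x)=\int W(x,y)\,dm(y)$, so that $f\le F\le2f\le2$. By \eqref{tri}, for a.e.\ $(x,z)\in R$ we have $W(z,\cdot)\le W(x,\cdot)$ a.e. For these pairs
\begin{equation}\label{key}
d_+(x,z)=F(x)-F(z).
\end{equation}
Therefore $h=\log(2/F)$ is nonnegative and increasing, and
\[
\int hf\,dm\le\int f\log(2/f)\,dm\le 2/e<1 .
\]
For a.e.\ $(x,z)\in R$ we have $f(x)>0$, and \eqref{key} gives
\[
h(z)-h(x)=\log\frac{F(x)}{F(z)}\ge\frac{F(x)-F(z)}{F(x)}\ge\frac{d_+(x,z)}{2f(x)} .
\]
Now \eqref{rows} follows from \eqref{mono}.
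\end{proof}

\subsection{Finite approximation}

\begin{proposition}\label{step}
For every integer $q\ge1$ there is a Borel partition of $X$ into at most $(q+1)^2$ cells such that the average $U$ of $W$ over products of cells satisfies
\[
\|W-U\|_{L^1(m^2)}\le Cq^{-1/(N+1)} .
\]
\end{proposition}

\begin{proof}
Set
\[
a(x)=\int d_+(x,z)\frac{p(x,z)}{f(x)}\,dm(z),\qquad G_x=\{z:d_+(x,z)\le2a(x)\}.
\]
By \eqref{rows}, $\int a\,dm\le2\omega(\la)$. By Markov's inequality and \eqref{p}, for a.e.\ $x$ we have $\int_{G_x}p(x,z)\,dm(z)\ge f(x)/2$. It follows that
\begin{equation}\label{ball}
m(G_x)\ge\frac{f(x)}{2c(\la)} .
\end{equation}

Choose $z_1,\dots,z_q$ independently with law $m$. Put $u_0=0$ and $u_i=W(z_i,\cdot)$, and let
\[
e(x)=\min_{0\le i\le q}\|W(x,\cdot)-u_i\|_{L^1(m)} .
\]
If some $z_i$ lies in $G_x$, then $e(x)\le2a(x)$. In every case $e(x)\le F(x)\le2f(x)$. By \eqref{ball},
\[
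\E\,e(x)\le2a(x)+2f(x)\exp\Big(-\frac{qf(x)}{2c(\la)}\Big)\le2a(x)+\frac{2c(\la)}{q}.
\]
Take $\la=\frac12q^{-1/(N+1)}$. For some choice of the points we then have
\[
\int e\,dm\le\eta:=4\omega(\la)+\frac{2c(\la)}{q}\le Cq^{-1/(N+1)} .
\]
Partition $X$ according to the least index $i(x)$ which attains $e(x)$. The time-reversed space gives a second partition in the same way. Let $\mathcal P$ be their common refinement.

Let $\mathsf E_1$ and $\mathsf E_2$ denote averaging over the cells of $\mathcal P$ in the first and the second variable. Both are contractions of $L^1(m^2)$. The function $u_{i(x)}(y)$ is fixed by $\mathsf E_1$ and lies within $\eta$ of $W$. So $\|W-\mathsf E_1W\|_{L^1}\le2\eta$, and similarly $\|W-\mathsf E_2W\|_{L^1}\le2\eta$. Thus $U=\mathsf E_1\mathsf E_2W$ satisfies $\|W-U\|_{L^1}\le4\eta$.
\end{proof}

This proves Theorem \ref{main}(2). A kernel which is constant on the products of $Q$ cells is described by a probability vector $\alpha\in\R^Q$ and a matrix $U\in[0,2]^{Q\times Q}$. A coupling of $\alpha$ and $\alpha'$ with maximal diagonal mass gives
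\begin{equation}\label{finite}
\Delta\big((\alpha,U),(\alpha',U')\big)\le\max_{i,j}|U_{ij}-U'_{ij}|+2\sum_i|\alpha_i-\alpha_i'| .
\end{equation}
For fixed $Q$ these kernels thus form a compact family. We obtain the following.

\begin{corollary}\label{tb}
The class $\C$ is totally bounded with respect to $\Delta$.
\end{corollary}

\subsection{Compactness of the monotone functions}
The next result is an analogue of Helly's selection theorem. Let $\mu=f\,m$.

\begin{proposition}\label{helly}
For every $\ve>0$, the increasing functions $h:X\to[0,2]$ can be divided into finitely many sets of diameter at most $\ve$ in $L^1(\mu)$. The number of sets is bounded in terms of $N,\kappa,\ve$.
\end{proposition}

\begin{proof}
Let $Th(x)=\int p(x,z)h(z)\,dm(z)$. By \eqref{p} and \eqref{mono},
\[
\|Th-fh\|_{L^1(m)}\le2\omega(\la).
\]
On $L^2(m)$ the Hilbert--Schmidt norm of $T$ is at most $c(\la)$. Truncating its singular value decomposition gives an operator $T_r$ of rank at most $r$, with $\|T_r\|\le c(\la)$ and $\|T-T_r\|\le c(\la)/\sqrt r$. Hence $fh$ lies, in $L^1(m)$, within $2\omega(\la)+2c(\la)/\sqrt r$ of the ball of radius $2c(\la)$ in a fixed subspace of $L^2(m)$ of dimension at most $r$. Choose $\la$ small, then $r$ large, and cover this ball.
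\end{proof}

\section{\bf On the limit spaces}\label{limit}

\subsection{Passage to the limit}

\begin{proposition}\label{complete}
Every Cauchy sequence in $\C$ converges to a member of $\C$.
\end{proposition}

\begin{proof}
We may pass to a subsequence with $\Delta(\bX_j,\bX_{j+1})<2^{-j}$. Choose couplings for which the integrals in \eqref{dist} are less than $2^{-j}$. Glue them to a probability measure $P$ on $\Omega=\prod_jX_j$, and regard each $W_j$ as a function on $\Omega^2$. Then
\[
\|W_j-W_{j+1}\|_{L^1(P^2)}<2^{-j}.
\]
So $W_j$ converges in $L^1$ and a.e.\ to a Borel function $W$ with values in $\{0\}\cup[1,2]$. The conditions of Definition \ref{causal} are preserved by a.e.\ convergence. Thus $\bX=(\Omega,P,L(W))$ is a causal space, and $\Delta(\bX_j,\bX)\le\|W_j-W\|_{L^1}\to0$.

It remains to check Definition \ref{class}. Fix $\la$, and let $\La_j$ be the corresponding measure for $\bX_j$. Disintegrate $P=\int P^j_x\,dm_j(x)$ over the projection to $X_j$, and set
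\[
\hat\La_j=\int P^j_x\otimes P^j_z\otimes P^j_y\,d\La_j(x,z,y).
\]
This measure satisfies (i)--(iii) for the kernel $W_j$ on $(\Omega,P)$. Since $\Omega$ is standard Borel, it has a compact metrizable topology which generates its Borel sets. A subsequence of $\hat\La_j$ converges weakly to a measure $\La$. The bounds (iii) pass to the limit. So does (i), because $|\one_{R_j}-\one_R|\le|W_j-W|$.

For a function $V$ on $\Omega^2$, define a function on $\Omega^3$ by
\begin{align*}
\mathcal E(V)={}&|V(x,z)-1-\la(V(x,y)-1)|\\
&+|V(z,y)-1-(1-\la)(V(x,y)-1)| .
\end{align*}
Given (i), condition (ii) says that $\int\mathcal E(W)\,d\La=0$. Let $b=\max(c(\la),c(1-\la))\ge1$. If $\Gamma$ is $\La$ or one of the $\hat\La_j$, then all three pair marginals of $\Gamma$ are at most $bP^2$. Hence
\[
\Big|\int\mathcal E(V)\,d\Gamma-\int\mathcal E(V')\,d\Gamma\Big|\le3b\|V-V'\|_{L^1(P^2)} .
\]
For continuous $V$, weak convergence and $\int\mathcal E(W_j)\,d\hat\La_j=0$ now give
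\[
\int\mathcal E(W)\,d\La\le3b\|W-V\|_{L^1}+\lim_j\int\mathcal E(V)\,d\hat\La_j\le6b\|W-V\|_{L^1}.
\]
Continuous functions are dense in $L^1(P^2)$, so (ii) holds.
\end{proof}

Corollary \ref{tb} and Proposition \ref{complete} prove Theorem \ref{main}(3).

\subsection{The compact model}\label{model}
Let $\bX\in\C$ and $\mu=f\,m$. We first recover $\ell$ from intermediate points.

\begin{lemma}\label{recover}
For $m^2$-a.e.\ $(x,y)$,
\begin{equation}\label{rec}
\ell(x,y)=\esssup_{z}\big(\ell(x,z)+\ell(z,y)\big),
\end{equation}
where the essential supremum is taken with respect to $\mu$.\footnote{If $\mu=0$, the essential supremum is $-\infty$.}
\end{lemma}

\begin{proof}
By \eqref{tri} and Fubini's theorem, the right side is at most the left side a.e. For $0<\eta<1$, let $B_\eta$ be the set of $(x,y)\in R$ for which
\[
Z(x,y)=\{z:(x,z)\in R,\ W(z,y)>W(x,y)-\eta\}
\]
is $\mu$-null. Every $z\in Z(x,y)$ satisfies $(z,y)\in R$. For a.e.\ $y$, the set of $z$ with $(z,y)\in R$ and $f(z)=0$ is $m$-null. So $Z(x,y)$ is $m$-null for a.e.\ $(x,y)\in B_\eta$. For a.e.\ such pair we also have $f(x)>0$, and therefore
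\[
\int|W(x,y)-W(z,y)|\,\frac{p_\la(x,z)}{f(x)}\,dm(z)\ge\eta .
\]
Integrating over $B_\eta$ and using \eqref{rows}, we get $\eta\,m^2(B_\eta)\le2\omega(\la)$. Letting $\la\to0$ shows that $B_\eta$ is null. On $R\setminus B_\eta$ the right side of \eqref{rec} is at least $\ell(x,y)-\eta D$. Now let $\eta\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Give $L^1(\mu)\times L^1(\mu)$ the sum of the two norms, and write its elements as $a=(a^+,a^-)$. Define the Borel map
\[
\Phi(x)=(W(x,\cdot),W(\cdot,x)).
\]
Let $\bar m=\Phi_\#m$, and let $\bar X$ be the support of $\bar m$. By \eqref{tri}, for a.e.\ $x$ the functions $W(x,\cdot)$ and $2-W(\cdot,x)$ are increasing. Proposition \ref{helly} thus shows that $\bar X$ is compact.

For a.e.\ $x$, the components of $a=\Phi(x)$ take values in $\{0\}\cup[1,2]$, and for $\mu^2$-a.e.\ $(z,z')$ they satisfy
\begin{equation}\label{P}
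L(a^+(z))+\ell(z,z')\le L(a^+(z')),\qquad L(a^-(z))+L(a^+(z'))\le\ell(z,z').
\end{equation}
A sequence which converges in $L^1(\mu)$ has a subsequence which converges a.e., and $L$ is continuous on $\{0\}\cup[1,2]$. So these properties hold for every $a\in\bar X$. Define
\[
\bar\ell(a,b)=\esssup_z\big(L(a^+(z))+L(b^-(z))\big).
\]
The essential supremum is lower semicontinuous under a.e.\ convergence, so $\bar\ell$ is lower semicontinuous. By Lemma \ref{recover},
\begin{equation}\label{same}
\bar\ell(\Phi(x),\Phi(y))=\ell(x,y)\qquad\text{for $m^2$-a.e. }(x,y).
\end{equation}
The set $\{\bar\ell>D\}$ is open and $\bar m^2$-null, hence empty. By \eqref{same}, the space $(\bar X,\bar m,\bar\ell)$ is at distance zero from $\bX$. It lies in $\C$, since we may push $\La$ forward by $\Phi$ and the pair marginals of $\La$ are absolutely continuous.

Next let $a,b,e\in\bar X$ be arbitrary. Apply the second inequality in \eqref{P} to $b$, and then the first to $a$. For $\mu^2$-a.e.\ $(z,z')$ this gives
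\begin{align*}
&L(a^+(z))+L(b^-(z))+L(b^+(z'))+L(e^-(z'))\\
&\qquad\le L(a^+(z))+\ell(z,z')+L(e^-(z'))\\
&\qquad\le L(a^+(z'))+L(e^-(z'))\le\bar\ell(a,e).
\end{align*}
Hence $\bar\ell(a,b)+\bar\ell(b,e)\le\bar\ell(a,e)$. If $\bar\ell(a,a)\ge0$, then $a^+$ and $a^-$ are both nonzero on a set $A$ with $\mu(A)>0$. By \eqref{P}, $\mu^2$-almost every pair in $A^2$ lies in $R$. This contradicts the last condition of Definition \ref{causal}. So $\bar\ell(a,a)=-\infty$.

Finally we bound the dimension. The function
\[
h(x)=2+\int\big(W(y,x)-W(x,y)\big)\,d\mu(y)
\]
takes values in $[0,4]$. As in \eqref{key}, $\|\Phi(x)-\Phi(z)\|=h(z)-h(x)$ for a.e.\ $(x,z)\in R$. Let
\[
b_\la(x)=\int\|\Phi(x)-\Phi(z)\|\,\frac{p_\la(x,z)}{f(x)}\,dm(z).
\]
By \eqref{mono}, $\int b_\la f\,dm\le C\la$. Take $\la=2^{-i}$. By Fatou's lemma, for a.e.\ $x$ with $f(x)>0$ there is $A(x)\in(0,\infty)$ such that $b_\la(x)\le A(x)\la$ for infinitely many $i$. For those $\la$, the argument for \eqref{ball} shows that the closed ball of radius $2A(x)\la$ about $\Phi(x)$ has $\bar m$-measure at least $f(x)\la^N/C$. Thus
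\[
\limsup_{r\to0}r^{-N}\,\bar m\big(B_r(\Phi(x))\big)>0 .
\]
The time-reversed argument, with $4-h$ in place of $h$, gives the same conclusion for a.e.\ $x$ whose past has positive measure. If the past and the future of $x$ are both null, then $\Phi(x)=0$. By the $5r$-covering lemma, for each $k$ the set on which the upper density exceeds $1/k$ has finite $N$-dimensional Hausdorff measure. This completes the proof.
\end{proof}

\section{\bf Random causal sets}\label{sample}

Bombelli \cite{Bom} proposed to compare spacetimes through the laws of the partial orders induced on random points. Braun \cite{Br} showed that the laws for all sample sizes determine a spacetime. Theorem \ref{main} gives a quantitative statement for one sample size, which is uniform under a Ricci bound.

Let $\bX\in\C$, and let $x_1,\dots,x_s$ be independent points with law $m$. Let $\bX_s$ be the set $\{1,\dots,s\}$ with the uniform measure. We put $\ell_s(i,j)=\ell(x_i,x_j)$ for $i\ne j$, and $\ell_s(i,i)=-\infty$.

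\begin{proposition}\label{rate}
For every $\bX\in\C$ and $s\ge1$,
\[
\E\,\Delta(\bX,\bX_s)\le Cs^{-1/(2N+4)} .
\]
\end{proposition}

\begin{proof}
Take $U$ from Theorem \ref{main}(2), with $Q\le C\ve^{-2N-2}$ cells. Let $\alpha_i$ be the measures of the cells, and $\hat\alpha_i$ their frequencies in the sample. Then
\[
\E\sum_i|\alpha_i-\hat\alpha_i|\le\sum_i\sqrt{\alpha_i/s}\le\sqrt{Q/s}.
\]
The mean of $|W_s(i,j)-U(x_i,x_j)|$ over all $(i,j)$ has expectation at most $\ve+2/s$. By \eqref{finite} and the triangle inequality,
\[
\E\,\Delta(\bX,\bX_s)\le2\ve+2\sqrt{Q/s}+2/s .
\]
Choose $\ve=s^{-1/(2N+4)}$.
\end{proof}

Let $\Delta_0\le\Delta$ be the distance \eqref{dist} with $\one_R$ in place of $W$. It compares only order and normalized volume.

\begin{corollary}
Let $\bX,\bX'\in\C$. Suppose that the laws of the partial orders on $\bX_s$ and $\bX'_s$ have total variation distance at most $1-\beta$, where $\beta>0$. Then
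\[
\Delta_0(\bX,\bX')\le C\beta^{-1}s^{-1/(2N+4)} .
\]
\end{corollary}

\begin{proof}
Couple the two orders so that they agree with probability at least $\beta$. On that event,
\[
\Delta_0(\bX,\bX')\le\Delta_0(\bX,\bX_s)+\Delta_0(\bX',\bX'_s).
\]
Take expectations and apply Proposition \ref{rate}.
\end{proof}

\section{\bf Coverings by causal diamonds}\label{cover}

The precompactness criterion of \cite{MoS} asks, for each $\ve$, for a uniform bound on the number of diamonds $J^+(p)\cap J^-(q)$ with $\tau(p,q)\le\ve$ needed to cover a region. We show that \eqref{hyp} gives no such bound, even when the volume does not collapse. The metrics are of Majumdar--Papapetrou type. They describe small stars of charged dust with very large redshift, as in \cite{BW}.

\begin{proposition}\label{example}
There are chronological diamonds $X_j$ in globally hyperbolic spacetimes of dimension four, satisfying \eqref{hyp} with $K=0$ and $D=8$, with the following properties.
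\begin{enumerate}
\item They converge to a Minkowski diamond, both in $\Delta$ and in volume.
\item At least $j/2$ causal diamonds with $\tau(p,q)\le\frac12$ are needed to cover $X_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix distinct unit vectors $a_1,\dots,a_j\in\R^3$. Choose $0<r\le\frac1{20}$ so that the closed balls $B_i$ of radius $r$ about them are disjoint. For $0<\sigma\le1$, consider on $\R\times\R^3$ the metric
\[
g_\sigma=-H^{-2}dt^2+H^2|dx|^2,\qquad H=1+\sigma\sum_{i=1}^j\big(|x-a_i|^2+\sigma^4\big)^{-1/2}.
\]
It is conformal to $-dt^2+H^4|dx|^2$. Since $H\ge1$, it is globally hyperbolic.

The function $H$ is superharmonic, so $\nu=-H^{-3}\sum_i\partial_i^2H\ge0$. Put $E_i=H^{-2}\partial_iH$. In the orthonormal frame $e_0=H\partial_t$, $e_i=H^{-1}\partial_i$, a direct computation gives
\[
\Ric_{00}=\nu+|E|^2,\qquad\Ric_{0i}=0,\qquad\Ric_{ik}=(\nu+|E|^2)\delta_{ik}-2E_iE_k .
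\]
For $v=e_0+w^ie_i$ with $|w|\le1$, it follows that
\[
\Ric(v,v)=(\nu+|E|^2)(1+|w|^2)-2(E\cdot w)^2\ge0 .
\]

Let $Y_\sigma$ be the chronological diamond of $g_\sigma$ with tips $(\pm4,0)$, and let $Y_0$ be the one in Minkowski space. Every $g_\sigma$-causal curve is causal in Minkowski space, and is at least as long there. Thus $Y_\sigma\subset Y_0$ and $\tau_\sigma\le\tau_0\le8$ on $Y_\sigma^2$.

As $\sigma\to0$, we have $H\to1$ locally uniformly away from the $a_i$. Almost every timelike segment between two points of $Y_0$ avoids the lines $\R\times\{a_i\}$. So does the segment from either tip to almost every point. Hence $\one_{Y_\sigma}\to\one_{Y_0}$ and $W_\sigma\to W_0$ a.e. The volume density is $H^2$, which is dominated by the locally integrable function $(1+\sum_i|x-a_i|^{-1})^2$. By dominated convergence, $Y_\sigma\to Y_0$ in volume and in $\Delta$.

Causal curves satisfy $dt\ge H^2|dx|$. Along the segment from $0$ to $a_i$, the integral of $H^2|dx|$ tends to $1+\pi/2<3$ as $\sigma\to0$. So the events $P_i=(0,a_i)$ lie in $Y_\sigma$ for small $\sigma$. On the other hand, along any path from $a_i$ to $\partial B_i$,
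\begin{equation}\label{depth}
\int H^2|dx|\ge\int_0^r\frac{\sigma^2\,du}{u^2+\sigma^4}=\arctan\frac{r}{\sigma^2}\ge1
\end{equation}
for small $\sigma$. For small $\sigma$ we also have $H\le2$ on every $\partial B_i$.

Suppose that $J^+(p)\cap J^-(q)$ contains three of the events $P_i$. For one of them, $B_i$ contains neither the spatial position of $p$ nor that of $q$. By \eqref{depth}, a causal curve from $p$ through $P_i$ to $q$ meets $\R\times\partial B_i$ at times $t_1\le-1$ and $t_2\ge1$. Join these two events by a curve $\gamma$ in $\R\times\partial B_i$, parametrized by $t$, with constant Euclidean speed at most $\pi r/2$. Then
\[
-g_\sigma(\gamma',\gamma')\ge\frac14-\pi^2r^2>\frac15 ,
\]
and so $\tau_\sigma(p,q)\ge2/\sqrt5>\frac12$.

A diamond with $\tau_\sigma(p,q)\le\frac12$ therefore contains at most two of the $P_i$. It remains to take $X_j=Y_\sigma$, with $\sigma$ sufficiently small depending on $j$.
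\end{proof}

\end{document}
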